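\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\ct}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Orbicurves with Everywhere Good Reduction]
{Orbicurves with Everywhere Good Reduction over Small Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Shafarevich's problem on everywhere good reduction for
Deligne--Mumford curves over number fields. We determine all signatures that
occur over $\Q(\sqrt{-3})$ and over $\Q(\sqrt{-1})$; none of them is
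hyperbolic. For odd $n\geqslant 3$, a hyperbolic orbicurve with everywhere
good reduction exists over $\Q(\zeta_n)$ if and only if $n\geqslant 5$. Over any
field of root discriminant less than $2\pi e^\gamma=11.19\ldots$ we prove
finiteness in each genus, with no restriction on the number or the orders of
the stacky points. The proofs combine a ramification estimate for stacky points
with lower bounds for discriminants.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $K$ is a number field, $O$ is its ring of integers and $\rd(K)$ is
its root discriminant. We write $\zeta_n$ for a primitive $n$-th root of unity
and put $\omega=\zeta_3$, $i=\zeta_4$.

An \emph{orbicurve} over a field is a smooth, proper, geometrically connected
Deligne--Mumford stack of dimension one which has a dense open subscheme. Let
$Y$ be an orbicurve over $K$. Its \emph{genus} $g$ is the genus of its coarse
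curve. Its \emph{stacky points} are the $\bar K$-points of the coarse curve
with non-trivial stabilizer. The orders $n_1,\dots,n_r$ of these stabilizers
form the \emph{signature} of $Y$, and $Y$ is \emph{hyperbolic} if
$$2g-2+\sum_j(1-1/n_j)>0 .$$
We say that $Y$ has \emph{everywhere good reduction} if it is the generic fibre
of a smooth proper Deligne--Mumford stack over $O$ all of whose fibres are
orbicurves. Such a stack is a \emph{good model} of $Y$. Its stabilizers may be
wild.

Our main result is the following classification.

\begin{Thm}\label{T1}
Let $K=\Q(\omega)$ or $K=\Q(i)$. Every orbicurve over $K$ with everywhere good
reduction has genus $0$. The signatures that occur are exactly
$$\emptyset,\quad (2,2),\quad (3,3),\quad (2,3),\quad (2,2,3),$$
together with $(2,2,2)$, $(2,3,3)$, $(2,3,6)$ if $K=\Q(\omega)$, and with
$(2,4,4)$ if $K=\Q(i)$. In particular, none of these orbicurves is hyperbolic.
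\end{Thm}

Shafarevich asked whether a curve of positive genus over $\Q$ can have
everywhere good reduction. Fontaine \cite{Fo} and Abrashkin \cite{Ab} showed
that it cannot. More precisely, by \cite{Fo} there are no non-zero abelian
schemes over the integers of $\Q$, $\Q(i)$, $\Q(\omega)$ and $\Q(\sqrt5)$.
Schoof \cite{Sch} proved the same statement for $\Q(\zeta_n)$ with
$n\in\{5,7,8,9,12\}$. See \cite{BMP} for a recent account of the problem in
higher dimensions.

These theorems control the coarse curve of an orbicurve but not its stacky
points. Two stacky points can meet modulo a prime at which the stack remains
smooth, as $j=0$ and $j=1728$ do on the moduli stack of elliptic curves. In
fact the answer for orbicurves differs from the answer for curves.

\begin{Thm}\label{T2}
Let $n\geqslant 3$ be odd. There is a hyperbolic orbicurve over $\Q(\zeta_n)$
with everywhere good reduction if and only if $n\geqslant 5$.
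\end{Thm}

So the fields $\Q(\zeta_5)$, $\Q(\zeta_7)$ and $\Q(\zeta_9)$ carry such
orbicurves, although they carry no curve of positive genus with everywhere good
reduction. For the last two fields this follows from known results on Shimura
curves \cite{Ca}, and we use that argument for $\Q(\zeta_9)$.

The same method gives a finiteness theorem which is uniform in the signature.

\begin{Thm}\label{T3}
Suppose $\rd(K)<2\pi e^\gamma$, where $\gamma$ is Euler's constant. For each
$g\geqslant 0$, the orbicurves of genus $g$ over $K$ with everywhere good
reduction fall into finitely many $\bar K$-isomorphism classes.
\end{Thm}

This applies to all quadratic fields with discriminant at most $125$ in
absolute value. Taking quotients by hyperelliptic involutions, we see that over
such a field the hyperelliptic curves with everywhere good reduction, of all
genera together, fall into finitely many $\bar K$-isomorphism classes.

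The paper is organized as follows. In Section \ref{S1} we study finite groups
acting on a $p$-adic open disc. We show that the field of definition of a
stacky point of order $n$ has relative different dividing $1-\zeta_n$. In
Section \ref{S2} we compare this with Odlyzko's bounds and obtain Theorem
\ref{T3}. In Section \ref{S3} the same comparison gives the fields of
definition over $\Q(\omega)$ and $\Q(i)$, and we then find all ways in which
stacky points can meet modulo $2$ and $3$. Section \ref{S4} contains the
examples. In Section \ref{S5} we use cross-ratios to show that there are at most
three stacky points, and we prove Theorems \ref{T1} and \ref{T2}.

The strategy of comparing a local ramification estimate with discriminant
bounds is that of \cite{Fo,Ab}. The study of an automorphism of the disc
through the mutual distances of its fixed points follows Green and Matignon
\cite{GM}. We do not decide whether hyperbolic examples exist over
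$\Q(\sqrt5)$, or over the cyclotomic fields of conductor $2^k\geqslant 8$ or
$3\cdot 2^k\geqslant 12$.

\section{Finite groups acting on the open disc}\label{S1}

Fix a prime $\p$ of $K$ above $p$. Let $R$ be the completed strict
henselization of $O$ at $\p$, with fraction field $L$, uniformizer $\pi$ and
residue field $k$. Fix an embedding $\bar K\subset\bar L$. The valuation $v$ of
$\bar L$ is normalized by $v(p)=1$, and $v(\pi)=1/e$. For a finite extension
$M/L$, let $\delta(M)$ be the valuation of its different. Since $k$ is
algebraically closed, $M\subsetneq M'$ implies $\delta(M)<\delta(M')$.

\subsection{Local structure of a good model}\label{S1.1}

Let $D=\{y\in\bar L\mid v(y)>0\}$. Call an action of a finite group $G$ on the
$R$-algebra $R[[T]]$ \emph{admissible} if it is faithful modulo $\pi$. The
induced action on $D$ commutes with $\Gal(\bar L/L)$.

For a subgroup $H\subset G$ we have $R[[T]]^H=R[[x_H]]$, where
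$x_H=\prod_{h\in H}h(T)$, cf.\ \cite{Sa}. So $D/H$ is again a disc. Comparing
degrees gives $k((x_H))=k((T))^H$. Hence, if $H$ is normal, the action of $G/H$
on $D/H$ is admissible. By Weierstrass preparation,
\begin{equation}\label{E1.1}
v\bigl(x_H(y')-x_H(y)\bigr)=\sum_{h\in H}v(y'-hy),\qquad y,y'\in D .
\end{equation}

Now let $\mathcal Y$ be a good model and let $X$ be its coarse space \cite{KM}.
Over the complete local ring of $X_R$ at a closed point, $\mathcal Y$ has the
form $[\Spec R[[T]]/G]$, where $G$ is the stabilizer of the point
\cite[Lemma 2.2.3]{AV}. The action is admissible because the special fibre is
generically a scheme. It follows that $X$ is a smooth proper curve over $O$.
Each residue disc of $X(\bar L)$ is a quotient $D/G$, and the stacky points in
it are the branch points of $D\to D/G$.

The set of stacky points in one residue disc will be called a \emph{cluster}
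above $\p$. The \emph{contact} of two distinct points $a,b$ of a disc with
coordinate $x$ is $\ct ab=v(x(a)-x(b))$. It does not depend on the coordinate.
If $a$ and $b$ lie in different residue discs of $X$, we put $\ct ab=0$.

\subsection{Fixed points}\label{S1.2}

In Subsections \ref{S1.2} and \ref{S1.3}, $G$ is any group acting admissibly,
and ``Galois'' refers to $\Gal(\bar L/L)$.

In characteristic $0$, an automorphism of finite order of a formal disc which
is tangent to the identity is trivial. So the derivative at $y\in D$ embeds the
stabilizer of $y$ into $L(y)^*$. In particular, all stabilizers are cyclic.

Let $\sigma\in G$ have order $n>1$. The series $\sigma(T)-T$ lies in $(\pi,T)$
and is non-zero modulo $\pi$. Hence it is a unit times a distinguished
polynomial $f_\sigma\in R[T]$ of positive degree. The roots of $f_\sigma$ are
the fixed points of $\sigma$. Put $\nu=v(1-\zeta_n)$.

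\begin{Lem}\label{L1.1}
Let $y$ be a root of $f_\sigma$.

{\rm a)} We have $\zeta_n\in L(y)$ and $v(f'_\sigma(y))=\nu$.

{\rm b)} We have $\delta(L(y))\leqslant\nu$. If equality holds, $f_\sigma$ is
irreducible.

{\rm c)} The polynomial $f_\sigma$ has at most $1+e\nu$ irreducible factors. If
it has exactly $1+e\nu$, one of them is linear.
\end{Lem}

\begin{proof}
The derivative of $\sigma(T)$ at $y$ is a primitive $n$-th root of unity, which
gives a). Write $f_\sigma=f_1\cdots f_m$ with monic irreducible $f_j$ and
$f_1(y)=0$. Then
$$\nu=v(f_1'(y))+\sum_{j>1}v(f_j(y)).$$
The first term is at least $\delta(L(y))$ and the others are positive. This
gives b).

For c), choose $y$ so that $f_1$ has the smallest degree. All $f_j$ are
distinguished, so $\pi$ divides $y^{\deg f_1}$ and hence divides every
$f_j(y)$. Thus $\nu\geqslant v(f_1'(y))+(m-1)/e$. Finally, $v(f_1'(y))>0$
unless $f_1$ is linear.
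\end{proof}

As a group of automorphisms of $k[[T]]$, $G$ is a semidirect product
$P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$.

Suppose $C\ne1$. By Lemma \ref{L1.1}c), each non-trivial element of $C$ has
exactly one fixed point. These elements commute, so this point $y_0$ is common
to all of them, and it is $L$-rational. Every element commuting with $C$ fixes
$y_0$. We call the image of $y_0$ in $D/G$ the \emph{centre}; its order is
divisible by $|C|$. There is a coordinate $z$ on $D/P$ on which $C$ acts by
roots of unity. Then $x=z^{|C|}$ is a coordinate on $D/G$ vanishing at the
centre.

Every element of order prime to $p$ is conjugate to an element of $C$. So the
order of any branch point other than the centre is a power of $p$. Also,
$P\ne1$ if and only if some branch point has order divisible by $p$. If $P=1$,
there is at most one branch point.

\subsection{Groups of exponent $p$}\label{S1.3}

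\begin{Lem}\label{L1.2}
Suppose $|G|=p$ and let $B\subset D/G$ be the set of branch points.

{\rm a)} We have $|B|\geqslant2$ and $|B|\not\equiv1\bmod p$.

{\rm b)} For each $b\in B$, we have
$\sum_{b'\in B\setminus\{b\}}\ct b{b'}=p/(p-1)$.

{\rm c)} The set $B$ has at most $1+e/(p-1)$ Galois orbits. If equality holds,
$B$ contains an $L$-rational point.
\end{Lem}

\begin{proof}
Let $\sigma$ generate $G$. The quotient map is a Galois-equivariant bijection
from the roots of $f_\sigma$ onto $B$. The number $\deg f_\sigma-1$ is the
ramification break of $k((T))/k((x_G))$, which is positive and prime to $p$.
This gives a). Parts b) and c) follow from \eqref{E1.1} and Lemma \ref{L1.1}.
\end{proof}

Suppose $G\simeq(\Z/p)^m$ with $m\geqslant1$. The \emph{type} of a branch point
is its inertia group, a subgroup of order $p$. Galois conjugate points have the
same type. Every subgroup of order $p$ occurs as a type, since its generator
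has a fixed point. If $H\subset G$ has index $p$, the branch points of
$D/H\to D/G$ are the points whose type is not contained in $H$.

\begin{Lem}\label{L1.3}
Suppose $e\leqslant2$ and $G\simeq(\Z/p)^m$.

{\rm a)} If $p$ is odd then $m\leqslant1$. If $p=2$ then $m\leqslant2$.

{\rm b)} Let $p=2$, $m\geqslant 1$, and let all branch points be $L$-rational.
Then there are exactly $m+1$ of them, and any two have contact $2$.
\end{Lem}

\begin{proof}
There are $p^{m-1}$ types not contained in $H$. So Lemma \ref{L1.2}c) gives
$p^{m-1}\leqslant1+2/(p-1)$, and a) follows. In case b), the number of branch
points of $D/H\to D/G$ is even and at most $3$. So it equals $2$, and the two
points have contact $2$. Applying this to every $H$ gives b).
\end{proof}

\subsection{The ramification estimate}\label{S1.4}

\begin{Prop}\label{P1.4}
Let $a$ be a stacky point of order $n$ on an orbicurve over $K$ with everywhere
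good reduction.

{\rm a)} The different of $K(a)/K$ divides $1-\zeta_n$. Thus $K(a)/K$ is
unramified at all finite places if $n$ is not a prime power, and
$\rd(K(a))\leqslant p^{1/\varphi(n)}\rd(K)$ if $n$ is a power of $p$.

{\rm b)} Let $\mathfrak D_K$ be the different of $K/\Q$. If $p^m$ divides $n$
and $m\geqslant1$, then at every prime above $p$,
$$m-\frac1{p-1}\leqslant v(\mathfrak D_K)+v(1-\zeta_n).$$
\end{Prop}

\begin{proof}
Take any $\p$, any embedding $\bar K\subset\bar L$ and a point $y\in D$ above
$a$. Apply Lemma \ref{L1.1} to a generator of the stabilizer of $y$. Part a)
follows from $L(a)\subset L(y)$. Part b) follows from $\zeta_{p^m}\in L(y)$,
because the different of $\Q_p(\zeta_{p^m})/\Q_p$ has valuation $m-1/(p-1)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S2}

In Proposition \ref{P1.4}b) we have $v(1-\zeta_n)\leqslant1/(p-1)$, so
$m\leqslant v(\mathfrak D_K)+2/(p-1)$. Hence the orders of all stacky points
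divide an integer $N$ which depends only on $K$. By Subsection \ref{S1.2},
distinct stacky points remain distinct modulo all primes not dividing $N$.

By Proposition \ref{P1.4}a), every stacky point $a$ satisfies
$$\rd(K(a))\leqslant2\rd(K)<4\pi e^\gamma .$$
The lower limit of the root discriminants of number fields, as the degree tends
to infinity, is at least $4\pi e^\gamma$ \cite{Od}. So the fields $K(a)$ have
bounded degree and bounded discriminant. By Hermite's theorem, they all lie in
one number field $M$ which depends only on $K$.

It remains to show that there are finitely many possibilities, over $\bar K$,
for the coarse curve $X$ together with its set of stacky points.

Let $g=0$. We may assume that $0$, $1$ and $\infty$ are stacky points. For any
other stacky point $t$, both $t$ and $1-t$ are units of $O_M[1/N]$. There are
finitely many such $t$ by the Siegel--Mahler theorem.

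Let $g=1$. By Shafarevich's theorem there are finitely many elliptic curves
over $M$ with everywhere good reduction. If a stacky point is taken as the
origin, the other stacky points are $O_M[1/N]$-integral. They lie in a finite
set by Siegel's theorem.

Let $g\geqslant2$. By \cite{Fa} there are finitely many curves $X$ of genus $g$
over $K$ with everywhere good reduction, and each $X(M)$ is finite. \qed

\section{Clusters over $\Q(\omega)$ and $\Q(i)$}\label{S3}

In this section $K$ is $\Q(\omega)$ or $\Q(i)$, and $Y$ is an orbicurve over
$K$ with everywhere good reduction. The field $K$ has class number one. It has
one prime above $2$ and one prime above $3$. We write $v_p$ and $\ct ab_p$ when
the prime has to be specified. The word \emph{rational} alone means
$K$-rational.

The Jacobian of $X$ is an abelian scheme over $O$, so it vanishes by \cite{Fo}.
Thus $X$ is a smooth conic over $O$. Since $\mathrm{Br}(O)$ and
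$\mathrm{Pic}(O)$ are trivial, $X\simeq\PP^1_O$.

\subsection{Orders and fields of definition}\label{S3.1}

Put $F=\Q(\zeta_{12})$ if $K=\Q(\omega)$, and $F=\Q(\zeta_8)$ if $K=\Q(i)$. In
both cases the different of $F/K$ is $(2)$.

\begin{Prop}\label{P3.1}
The orders of the stacky points lie in $\{2,3,6\}$ if $K=\Q(\omega)$, and in
$\{2,3,4\}$ if $K=\Q(i)$. If a stacky point $a$ is not rational, then either it
has order $2$ and $K(a)=F$, or it has order $3$, $K=\Q(i)$ and
$K(a)=K(\omega)$.
\end{Prop}

\begin{proof}
Proposition \ref{P1.4}b) shows that an order is not divisible by $8$, by $9$ or
by a prime $p\geqslant5$. For $K=\Q(\omega)$ it also excludes the multiples of
$4$. For $K=\Q(i)$, taken at $p=3$, it excludes $6$ and $12$.

A field of degree at least $4$ has root discriminant greater than $3.2$, and a
field of degree at least $6$ has root discriminant greater than $4.5$
\cite{DD}. By Proposition \ref{P1.4}a) we always have $\rd(K(a))\leqslant4$, so
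$[K(a):K]\leqslant2$. Outside the two cases in the statement we have
$\rd(K(a))\leqslant3$, so $a$ is rational.

Suppose $a$ has order $2$ and $K(a)=K(\sqrt u)\ne K$, with $u\in O$
square-free. The different divides $2$, so $u$ is a unit and $K(a)=F$. Suppose
$a$ has order $3$ and $K(a)\ne K=\Q(i)$. Then $K(a)/K$ is ramified exactly at
$3$, and tamely. If $K(a)\ne K(\omega)$, the compositum of these two fields
would contain an unramified quadratic extension of $K$, which is impossible.
\end{proof}

In particular, a cluster above a prime $p\geqslant5$ has at most one point.

\subsection{Clusters above $3$}\label{S3.2}

\begin{Prop}\label{P3.2}
A cluster above $3$ which contains a point of order divisible by $3$ consists
of two points. Their orders and contact are as follows:
$$(3,3)\text{ with contact }\tfrac32,\qquad (3,6)\text{ with contact }\tfrac32,
\qquad (3,2)\text{ with contact }3.$$
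If $K=\Q(\omega)$, both points are rational. If $K=\Q(i)$, a cluster $(3,3)$ is
a pair of conjugate points, and in a cluster $(3,2)$ the point of order $3$ is
rational.
\end{Prop}

\begin{proof}
Lemma \ref{L1.3}a), applied to the Frattini quotient of $P$, shows that $P$ is
cyclic. There are no points of order $9$, so $|P|=3$. Let $\sigma$ generate $P$
and let $B\subset D/P$ be the branch set of $D\to D/P$.

Let $K=\Q(i)$. Then $\delta(L(\omega))=1/2$. By Lemma \ref{L1.1}, $f_\sigma$ is
irreducible and each of its roots generates $L(\omega)$. So $\sigma$ has two
fixed points, conjugate over $L$. The group $G$ permutes them with stabilizers
of order $3$, hence $|C|\leqslant2$. If $C=1$, we obtain a conjugate pair with
contact $3/2$. If $|C|=2$, then $B=\{\pm z\}$ with $v(z)=3/2$, and we obtain a
cluster $(3,2)$ with contact $v(z^2)=3$. Its point of order $3$ is
$L$-rational, so it is rational by Proposition \ref{P3.1}.

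Let $K=\Q(\omega)$. Here $|C|\leqslant2$ by Proposition \ref{P3.1}, and the
points of $B$ lie above rational points. By Lemma \ref{L1.2}c), $B$ has at most
two Galois orbits, and if it has two then one of them is a single point.

If $C=1$, then $B$ consists of two points with contact $3/2$. If $|C|=2$, then
$B$ is stable under $z\mapsto-z$, and every Galois orbit lies in a set
$\{\pm z\}$. So either $B=\{\pm z\}$ with $v(z)=3/2$, or $B=\{0,\pm z\}$ with
$2v(z)=3/2$. These are the clusters $(3,2)$ and $(3,6)$.Finally, in a cluster $(3,2)$ the point of order $3$ is rational, so the other
point is fixed by the decomposition group. The prime above $3$ is inert in
$F/K$, so this point is rational as well.
\end{proof}

\subsection{Clusters above $2$}\label{S3.3}

\begin{Lem}\label{L3.3}
Let $K=\Q(i)$ and $p=2$. Suppose a cyclic group of order $4$ acts admissibly,
with exactly two branch points $b_1,b_2$ of order $4$, both $L$-rational. Then
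the remaining branch points form a single Galois orbit, of some size
$m\geqslant1$. Each of them has contact $1/m$ with $b_1$ and with $b_2$.
\end{Lem}

\begin{proof}
Let $\sigma$ be a generator. The points $y_1,y_2$ above $b_1,b_2$ are
$L$-rational. Write $f_{\sigma^2}=f_\sigma h$. By Lemma \ref{L1.1}a),
$$v(h(y_j))=1-\tfrac12=v(\pi).$$
So the distinguished polynomial $h$ is non-constant and irreducible. Its degree
is $2m$, and its roots $y$ satisfy $v(y-y_j)=1/(4m)$. Now apply \eqref{E1.1}.
\end{proof}

\begin{Prop}\label{P3.4}
A cluster above $2$ which contains a point of even order is one of the
following.
$$\begin{array}{l|l|l}
\text{orders}&\text{contacts}&\text{field}\\ \hline
(2,2)&2&\text{either}\\
(2,3)&6&\text{either}\\
(2,6)&2&\Q(\omega)\\
(2,2,2)&\text{all equal to }2&\Q(\omega)\\
(2,4,4)&2\text{ between the points of order $4$, otherwise }1&\Q(i)
\end{array}$$
All its points are rational, except that a cluster $(2,2)$ may be a pair of
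conjugate points.
\end{Prop}

\begin{proof}
\emph{Step 1.} Suppose the cluster contains a non-rational point $c$ of order
$2$. Let $y\in D$ lie above $c$ and let $\sigma$ generate its stabilizer. Then
$$1=\delta(L(c))\leqslant\delta(L(y))\leqslant1 .$$
So $L(y)=L(c)$, and $f_\sigma$ is irreducible of degree $2$ by Lemma
\ref{L1.1}b). Its two roots lie above $c$ and above the conjugate of $c$.
Therefore the centralizer of $\sigma$ in $G$ cannot interchange them, and it
equals $\langle\sigma\rangle$. This centralizer contains the centre of the
group $P$, so $P=\langle\sigma\rangle$. Then $\sigma$ is central in $G$ and
$G=\langle\sigma\rangle$. We obtain a conjugate pair with contact $2$.

From now on, all points of even order in the cluster are rational. By
Proposition \ref{P3.1}, $|C|$ is $1$ or $3$. The exponent of $P$ is $2$ if
$K=\Q(\omega)$ and at most $4$ if $K=\Q(i)$. By Lemma \ref{L1.3}a), the
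quotient of $P$ by its Frattini subgroup $\Phi$ has order $2$ or $4$.

\emph{Step 2.} Suppose $C=1$. By Lemma \ref{L1.3}b), the cover $D/\Phi\to D/P$
has two or three branch points, any two of which have contact $2$. For
$K=\Q(\omega)$ we have $\Phi=1$, which gives the clusters $(2,2)$ and
$(2,2,2)$.

For $K=\Q(i)$ the residue field of $K$ at $2$ is $\F_2$. So three rational
points of one residue disc cannot have equal mutual contacts. Hence $P$ is
cyclic. If $|P|=2$ we get $(2,2)$. If $|P|=4$, Lemma \ref{L3.3} applies with
$m=1$ and gives $(2,4,4)$.

\emph{Step 3.} Suppose $|C|=3$ and the centre has order $6$. Then
$K=\Q(\omega)$, and $C$ commutes with an involution of $P$. As $P$ is
elementary abelian of order at most $4$, $C$ commutes with all of $P$. So $P$
fixes $y_0$ and $|P|=2$.

The branch set $B\subset D/P$ contains $0$ and has at most two Galois orbits.
It is stable under $C$ and lies above rational points. Thus
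$B=\{0,z,\omega z,\omega^2z\}$, and $3v(z)=2$ by Lemma \ref{L1.2}b). This is
the cluster $(2,6)$.

\emph{Step 4.} Suppose $|C|=3$ and the centre $a$ has order $3$. No non-trivial
element of $P$ fixes $y_0$, so none commutes with $C$. The orders of $P$ and
$C$ are coprime, so the same holds in every $C$-stable subquotient of $P$. In
particular $P/\Phi\simeq(\Z/2)^2$, and $C$ permutes its three subgroups of
order $2$ cyclically.

The branch points of $D/\Phi\to D/P$ come in triples $z,\omega z,\omega^2z$
with $z^3\in L$. The points of a triple have different types, so they are
$L$-rational. By Lemma \ref{L1.3}b) there is exactly one triple, and $v(z)=2$.
If $\Phi=1$, we obtain the cluster $(2,3)$ with contact $v(z^3)=6$.

Assume $\Phi\ne1$, so that $K=\Q(i)$. Choose a normal subgroup $N$ of $G$ such
that $N\subset\Phi$ and $\Phi/N$ is a minimal normal subgroup of $G/N$. Then
$\Phi/N$ is central in $P/N$. It is a non-trivial simple $\F_2[C]$-module, so
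it has order $4$. The commutator subgroup of $P/N$ has order at most $2$ and is
$C$-stable, so it is trivial. Hence $P/N\simeq(\Z/4)^2$.

The inertia groups in $P/N$ of $z$, $\omega z$ and $\omega^2z$ are cyclic, with
three different non-trivial images in $P/\Phi$. So they have generators $g_1$,
$g_2$ and $g_1+g_2$, where $g_1,g_2$ is a basis of $P/N$. Consider the cover of
$D/P$ defined by the homomorphism $P/N\to\Z/4$ with $g_1,g_2\mapsto1$. Its
branch points of order $4$ are $z$ and $\omega z$. The point $\omega^2z$ is a
branch point of order $2$ and has contact $2$ with $z$. This contradicts Lemma
\ref{L3.3}.

It remains to check that $a$ is rational when $K=\Q(i)$. The other point of the
cluster is rational, so $a$ is fixed by the decomposition group. The prime
$1+i$ is inert in $K(\omega)/K$, so $K(a)=K$ by Proposition \ref{P3.1}.
\end{proof}

\section{Construction of good models}\label{S4}

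\subsection{A local criterion}\label{S4.1}

An orbicurve over $K$ is the root stack attached to its coarse curve, its
stacky points and their orders \cite[Chapter 5]{VZ}. In particular, there is a
unique orbicurve $Y(a,b,c)$ of genus $0$ whose stacky points are three rational
points of orders $a,b,c$.

\begin{Lem}\label{L4.1}
Suppose that for every prime $\p$ of $K$ there is an isomorphism
$Y\simeq[Z/G]$ with the following properties. The curve $Z$ has a smooth
projective model over the local ring of $O$ at $\p$, the action of the finite
group $G$ extends to this model, and it is generically free on the special
fibre. Then $Y$ has everywhere good reduction.
\end{Lem}

\begin{proof}
The quotient stack is a good model over the local ring. It spreads out to a
neighbourhood of $\p$ in $\Spec O$. Start with one such model. For each of the
finitely many missing primes, take a model near that prime. After shrinking its
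base, it is isomorphic to the first model away from that prime. Now glue along
open substacks.
\end{proof}

The curve $Z$ is allowed to depend on $\p$. This is why Lemma \ref{L4.1} can
apply over fields that carry no curves of positive genus with everywhere good
reduction.

\subsection{Triangle orbicurves}\label{S4.2}

\begin{Prop}\label{P4.2}
{\rm a)} For every odd prime $l$, the orbicurve $Y(2,l,2l)$ has everywhere good
reduction over $\Q(\zeta_l)$. It is hyperbolic if $l\geqslant5$.

{\rm b)} The orbicurve $Y(2,4,4)$ has everywhere good reduction over $\Q(i)$.
\end{Prop}

\begin{proof}
a) Put $\zeta=\zeta_l$ and $\lambda=\zeta-1$. Let $G=\Z/l\times\Z/2$ act on two
hyperelliptic curves as follows:
$$\begin{array}{lll}
Z_1:\ y^2+y=x^l,& x\mapsto\zeta x,& y\mapsto-1-y;\\[2pt]
Z_2:\ y^2=\lambda^{-l}\bigl((1+\lambda x)^l-1\bigr),\quad&
x\mapsto\zeta x+1,\quad& y\mapsto-y .
\end{array}$$
The polynomial in the second equation is the one used in \cite{SOS} to pass
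from Artin--Schreier to Kummer theory. Both quotient stacks have genus $0$ and
signature $(2,l,2l)$. The three orders are distinct, so the stacky points are
rational and both stacks are isomorphic to $Y(2,l,2l)$.

The curve $Z_1$ has good reduction outside $l$, and $G$ acts faithfully on
these reductions. The right-hand side of the equation of $Z_2$ is monic with
roots $(\zeta^j-1)/\lambda$, $0\leqslant j<l$. So modulo $\lambda$ we obtain
the smooth curve $y^2=x^l-x$, on which $G$ acts faithfully. Now apply Lemma
\ref{L4.1}. Finally, $\frac12+\frac1l+\frac1{2l}<1$ for $l\geqslant5$.

b) The elliptic curves
$$y^2=x^3-x\qquad\text{and}\qquad y^2+(1+i)xy+iy=x^3+ix^2$$
have $j$-invariant $1728$ and coprime discriminants $64$ and $11+2i$. Each has
automorphism group $\Z/4$ over $\Q(i)$, with quotient stack $Y(2,4,4)$.
Automorphisms of an elliptic curve specialize injectively at primes of good
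reduction, so Lemma \ref{L4.1} applies.
\end{proof}

\begin{Prop}\label{P4.3}
There is a hyperbolic orbicurve with everywhere good reduction over the real
subfield $E$ of $\Q(\zeta_9)$.
\end{Prop}

\begin{proof}
The field $E$ is cubic and has narrow class number one. Take the quaternion
algebra over $E$ ramified exactly at two real places, and let $H_0$ be the unit
group of the profinite completion of a maximal order. For an open normal
subgroup $H\subset H_0$, let $Z_H$ be the canonical model over $E$ of the
Shimura curve of level $H$. Let $G_H$ be the image of $H_0$ in
$\mathrm{Aut}(Z_H)$.

For all sufficiently small $H$, the stack $Y=[Z_H/G_H]$ is the same orbicurve.
Over $\mathbb C$ it is the quotient of the upper half-plane by a cocompact
Fuchsian group, so it is hyperbolic.

We use the following theorem \cite{Ca}. If the algebra is split at $\p$, and
$H=\mathrm{GL}_2(O_{E,\p})\times H^\p$ with $H^\p$ sufficiently small, then
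$Z_H$ has good reduction at $\p$. Our algebra is split at every $\p$. The
geometric components of $Z_H$ have genus at least $2$. So the action of $G_H$
extends to the smooth model and remains generically free on the special fibre.
Apply Lemma \ref{L4.1}.
\end{proof}

\subsection{The signatures of Theorem \ref{T1}}\label{S4.3}

The group $S_3$ acts on $\PP^1_\Z$ by permuting $0,1,\infty$, and it acts
faithfully on every fibre. Its subgroups give the signatures $\emptyset$,
$(2,2)$, $(3,3)$ and $(2,2,3)$.

The stack $\overline{\mathcal M}_{1,1}$ is smooth and proper over $\Z$, with
generic stabilizer $\{\pm1\}$ in every fibre \cite{DR}. Its rigidification
along $\{\pm1\}$, in the sense of \cite{ACV}, is a good model with signature
$(2,3)$.

Over $\Z[\omega]$ the sections $0,1,\infty,-\omega$ of $\PP^1$ are disjoint,
and every even permutation of them is induced by an automorphism of $\PP^1$.
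The group $A_4$ and its subgroup of order $4$ give the signatures $(2,3,3)$ and
$(2,2,2)$.

The signatures $(2,3,6)$ and $(2,4,4)$ are given by Proposition \ref{P4.2}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

We keep the notation of Section \ref{S3}. Let $\Sigma\subset\PP^1(\bar K)$ be
the set of stacky points of $Y$. The main step is to prove that
$|\Sigma|\leqslant3$.

\subsection{Cross-ratios}\label{S5.1}

By a \emph{stable pair} we mean a two-element subset of $\Sigma$ which is
stable under $\Gal(\bar K/K)$. For disjoint stable pairs $\{a,b\}$ and
$\{c,d\}$, put
$$t=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad s=\frac{(1-t)^2}{t}.$$
Interchanging the points of either pair replaces $t$ by $1/t$. Hence
$s\in K^*$ and $K(t)=K\bigl(\sqrt{s(s+4)}\bigr)$. At every finite place,
\begin{equation}\label{E5.1}
\begin{aligned}
v(t)&=\ct ac+\ct bd-\ct ad-\ct bc,\\
v(1-t)&=\ct ab+\ct cd-\ct ad-\ct bc,\\
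v(s)&=2\ct ab+2\ct cd-\ct ac-\ct ad-\ct bc-\ct bd .
\end{aligned}
\end{equation}
So $t$, $1-t$ and $s$ are units outside $6$. By Proposition \ref{P3.1},
$K(t)/K$ is unramified outside $6$. Note also that any $u\in K$ which is a unit
outside $6$ has complex absolute value $|u|=2^{v_2(u)}3^{v_3(u)}$.

Call the two pairs \emph{separated} if no cluster meets both of them.

\begin{Lem}\label{L5.1}
Suppose the pairs are separated and $\ct ab_2+\ct cd_2\geqslant2$. Then
$\ct ab_2+\ct cd_2=2$ and $\ct ab_3=\ct cd_3=0$.
\end{Lem}

\begin{proof}
By \eqref{E5.1} and Propositions \ref{P3.2} and \ref{P3.4}, $s/16$ is a unit
times $4^\alpha27^\beta$, where $\alpha,\beta\geqslant0$ are integers. We must
show that $\alpha=\beta=0$.

The extension $K\bigl(\sqrt{1+s/4}\bigr)/K$ lies in $K(t,\sqrt s)$, so it is
unramified outside $6$. It is unramified above $2$ because
$1+s/4\equiv1\bmod4$. If $\beta>0$, it is unramified above $3$ because
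$1+s/4\equiv1\bmod3$. If $\beta=0$, the four points are distinct modulo the
prime above $3$. They are then fixed by inertia, and we reach the same
conclusion.

Since $K$ has class number one, $1+s/4=w^2$ with $w\in K$. The element
$u=(1+w)/2$ satisfies $u(u-1)=s/16$. So $u$ and $u-1$ are coprime elements of
$O$, and their absolute values are either $1$ and $4^\alpha27^\beta$, or
$4^\alpha$ and $27^\beta$, in some order. These two numbers differ by at most
$1$.

This forces $\alpha=\beta=0$, unless $\alpha,\beta\geqslant1$ and
$4^\alpha-27^\beta=\pm1$. In that case the sign is $+$, by reduction modulo
$3$. Then $2^\alpha-1$ and $2^\alpha+1$ are both powers of $3$. So $\alpha=1$
and $27^\beta=3$, which is absurd.
\end{proof}

\begin{Lem}\label{L5.2}
Let $K=\Q(i)$. Then $(v_2(s),v_3(s))$ is not one of $(16,-3)$, $(24,-3)$,
$(24,-6)$, $(4,-6)$.
\end{Lem}

\begin{proof}
Otherwise $s/4=\varepsilon A/B$, where $\varepsilon^4=1$ and $(A,B)$ is one of
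$$(2^{14},27),\qquad(2^{22},27),\qquad(2^{22},729),\qquad(4,729).$$
The element $\varepsilon A+B$ is prime to $6$. It generates the square of an
ideal, because $K\bigl(\sqrt{s(s+4)}\bigr)/K$ is unramified outside $6$. So one
of the integers $A+B$, $|A-B|$, $A^2+B^2$ is a perfect square.

In each case the larger of $A,B$ is a square $m^2$, and the smaller one, $n$,
satisfies $0<n<2m-1$ and $n^2\leqslant2m^2$. Hence $m^2\pm n$ and $m^4+n^2$ lie
strictly between consecutive squares. This is a contradiction.
\end{proof}

\subsection{The field $\Q(\omega)$}\label{S5.2}

Suppose $|\Sigma|\geqslant4$.

If all points have order $2$, then by Proposition \ref{P3.4} there are at least
two non-empty clusters above $2$. Each contains a stable pair with contact $2$.
Two such pairs from different clusters are separated, which contradicts Lemma
\ref{L5.1}.

Otherwise, Proposition \ref{P3.2} gives a cluster $\{a,b\}$ above $3$ which
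consists of two rational points. Choose a stable pair $\{c,d\}$ in
$\Sigma\setminus\{a,b\}$. If $c$ and $d$ are conjugate, they form a cluster
above $2$ with contact $2$. The two pairs are then separated and
$\ct ab_3>0$, which contradicts Lemma \ref{L5.1}.

So $c$ and $d$ are rational, and $t\in K$. By \eqref{E5.1}, $v_3(t)=0$ and
$\beta=v_3(1-t)$ belongs to $\{3/2,\,3,\,9/2,\,6\}$. Interchanging $c$ and $d$
if necessary, we may assume that the integer $m=v_2(t)$ is non-negative. If
$m=0$, then $3^\beta\leqslant|1-t|\leqslant2$, which is false. If $m>0$, then
$|t|=2^m$ and $|1-t|=3^\beta$ differ by at most $1$. But none of the numbers
$$3^{3/2}=5.19\ldots,\qquad 27,\qquad 3^{9/2}=140.29\ldots,\qquad 729$$
is within $1$ of a power of $2$. Hence $|\Sigma|\leqslant3$.

By Propositions \ref{P3.2} and \ref{P3.4}, $|\Sigma|\ne1$. A point of order $6$
requires a point of order $2$ and a point of order $3$. The signature $(3,3,3)$
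is impossible, because its points would have to be partitioned into pairs. The
remaining signatures are those listed in Theorem \ref{T1}.

\subsection{The field $\Q(i)$}\label{S5.3}

\begin{Lem}\label{L5.3}
All points of even order lie in one cluster above $2$.
\end{Lem}

\begin{proof}
Suppose two clusters above $2$ contain such points. By Proposition \ref{P3.4}
we can choose in each of them a stable pair with contact $2$ or $6$. The
contact is $6$ exactly when the pair contains a point of order $3$, and this
point is then rational.

By Lemma \ref{L5.1} the pairs are not separated, so some cluster above $3$
meets both. By Proposition \ref{P3.2} we may name the pairs $\{a,b\}$ and
$\{c,d\}$ so that $a$ has order $3$ and $\{a,c\}$ is a cluster above $3$ with
contact $3$.

If $d$ has even order, \eqref{E5.1} gives $(v_2(s),v_3(s))=(16,-3)$. If $d$ has
order $3$, it gives $(24,-3)$ or $(24,-6)$. All three values are excluded by
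Lemma \ref{L5.2}.
\end{proof}

Thus the even orders in the signature are $\emptyset$, $(2)$, $(2,2)$ or
$(2,4,4)$. Suppose $|\Sigma|\geqslant4$.

Assume first that $\Sigma$ contains a conjugate pair $\{a,b\}$ of order $3$. It
is a cluster above $3$, and above $2$ each of its points is alone in its
residue disc. So it is separated from every other stable pair. If there is a
point of even order, its cluster above $2$ contains a stable pair with contact
at least $2$, contrary to Lemma \ref{L5.1}. If there is none, then by
Proposition \ref{P3.2} there is a second conjugate pair $\{c,d\}$ of order $3$.
Both pairs are defined over $K(\omega)$, so $t\in K$. By \eqref{E5.1}, $t$ is a
unit and $v_3(1-t)=3$. This is impossible, since $|1-t|\leqslant2$.

So all points of order $3$ are rational. By Proposition \ref{P3.2}, each of
them forms a cluster above $3$ with its own point of order $2$. Therefore the
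signature is $(2,3,4,4)$ or $(2,2,3,3)$.

In the first case all four points are rational. Let $c,d$ be the points of
order $4$. Above $2$, the point of order $2$ has contact $1$ with both of them,
and the point of order $3$ lies in another residue disc. So \eqref{E5.1} again
shows that $t$ is a unit of $K$ with $v_3(1-t)=3$, which is impossible.

In the second case let $a,b$ be the points of order $3$. Then \eqref{E5.1}
gives $(v_2(s),v_3(s))=(4,-6)$, contrary to Lemma \ref{L5.2}. Hence
$|\Sigma|\leqslant3$.

As in Subsection \ref{S5.2}, $|\Sigma|\ne1$ and the signature is not $(3,3,3)$.
Suppose it is $(2,3,3)$. By Proposition \ref{P3.4} one point of order $3$ is
rational, and hence both are. Each would then form a cluster above $3$ with the
single point of order $2$, which is impossible. The remaining signatures are
those listed in Theorem \ref{T1}.

\subsection{Conclusion}\label{S5.4}

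We saw in Section \ref{S3} that $Y$ has genus $0$. Subsections \ref{S5.2} and
\ref{S5.3} show that only the listed signatures can occur, and Subsection
\ref{S4.3} shows that all of them do occur. This proves Theorem \ref{T1}.

Theorem \ref{T1} also gives the case $n=3$ of Theorem \ref{T2}. An odd number
$n\geqslant5$ is divisible by a prime $l\geqslant5$ or by $9$. Good models are
preserved by base change, so the remaining cases follow from Propositions
\ref{P4.2}a) and \ref{P4.3}. \qed

\begin{thebibliography}{99}

\bibitem{ACV} {\sc D.\,Abramovich, A.\,Corti, A.\,Vistoli},
\textit{Twisted bundles and admissible covers},
Comm. Algebra, {\bf 31} (2003), 3547--3618.

\bibitem{AV} {\sc D.\,Abramovich, A.\,Vistoli},
\textit{Compactifying the space of stable maps},
J. Amer. Math. Soc., {\bf 15} (2002), 27--75.

\bibitem{Ab} {\sc V.\,A.\,Abrashkin},
\textit{Galois modules of group schemes of period $p$ over the ring of Witt
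vectors} (Russian), Izv. Akad. Nauk SSSR Ser. Mat., {\bf 51} (1987), 691--736.

\bibitem{BMP} {\sc F.\,Bernasconi, G.\,Martin, Zs.\,Patakfalvi},
\textit{On surfaces with smooth projective models over $\Z$},
arXiv:2601.13277.

\bibitem{Ca} {\sc H.\,Carayol},
\textit{Sur la mauvaise r\'eduction des courbes de Shimura},
Compositio Math., {\bf 59} (1986), 151--230.

\bibitem{DR} {\sc P.\,Deligne, M.\,Rapoport},
\textit{Les sch\'emas de modules de courbes elliptiques},
Lecture Notes in Math., {\bf 349}, Springer, 1973, 143--316.

\bibitem{DD} {\sc F.\,Diaz y Diaz},
\textit{Tables minorant la racine $n$-i\`eme du discriminant d'un corps de
degr\'e $n$}, Publ. Math. d'Orsay, {\bf 80.06} (1980).

\bibitem{Fa} {\sc G.\,Faltings},
\textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math., {\bf 73} (1983), 349--366.

\bibitem{Fo} {\sc J.-M.\,Fontaine},
\textit{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
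Invent. Math., {\bf 81} (1985), 515--538.

\bibitem{GM} {\sc B.\,Green, M.\,Matignon},
\textit{Order $p$ automorphisms of the open disc of a $p$-adic field},
J. Amer. Math. Soc., {\bf 12} (1999), 269--303.

\bibitem{KM} {\sc S.\,Keel, S.\,Mori},
\textit{Quotients by groupoids},
Ann. of Math., {\bf 145} (1997), 193--213.

\bibitem{Od} {\sc A.\,M.\,Odlyzko},
\textit{Bounds for discriminants and related estimates for class numbers,
regulators and zeros of zeta functions: a survey of recent results},
J. Th\'eor. Nombres Bordeaux, {\bf 2} (1990), 119--141.

\bibitem{Sa} {\sc P.\,Samuel},
\textit{Groupes finis d'automorphismes des anneaux de s\'eries formelles},
Bull. Sci. Math., {\bf 90} (1966), 97--101.

\bibitem{Sch} {\sc R.\,Schoof},
\textit{Abelian varieties over cyclotomic fields with good reduction
everywhere}, Math. Ann., {\bf 325} (2003), 413--448.

\bibitem{SOS} {\sc T.\,Sekiguchi, F.\,Oort, N.\,Suwa},
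\textit{On the deformation of Artin--Schreier to Kummer},
Ann. Sci. \'Ecole Norm. Sup., {\bf 22} (1989), 345--375.

\bibitem{VZ} {\sc J.\,Voight, D.\,Zureick-Brown},
\textit{The canonical ring of a stacky curve},
Mem. Amer. Math. Soc., {\bf 277} (2022), no.~1362.

\end{thebibliography}
\end{document}
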